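# Bounds on the negative-pressure branch and the spinodal point of two-dimensional liquid ⁴He

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of two-dimensional ⁴He at zero temperature find a liquid branch that extends at negative pressure to a spinodal point, about 20% below the equilibrium density. We bound how much of this branch can belong to the exact ground state of $N$ atoms in a periodic box. The bounds hold for the HFD-B(HE) potential, with no small parameter and no assumption about the phase. We prove that the energy is convex in the particle number up to the cost of a single nucleus. It follows that the pressure, averaged over neighbouring sizes, is never below $-CN^{-1/3}$, and that the overshoot of the pressure at freezing obeys the same bound. This is the exponent predicted by droplet theory. When a Bose condensate is present, the chemical potential obeys such a bound without averaging. An explicit form of the argument shows that the published equation of state and liquid structure cannot both persist to $N=2\times10^4$.

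## I. Introduction

Two-dimensional (2D) ⁴He is the reference model for helium monolayers on strongly binding substrates. Its zero-temperature equation of state was computed by Whitlock, Chester and Kalos [1], and more precisely by Giorgini, Boronat and Casulleras [2]. The latter authors fitted a cubic polynomial to diffusion Monte Carlo energies of 64 atoms. They obtained an equilibrium density of $0.0434$ Å⁻² and a spinodal density of $0.0349$ Å⁻², where their fit gives a pressure of $-0.015$ K Å⁻².

Later work has covered finite temperatures [3], ground-state path integrals for 120 atoms down to $0.031$ Å⁻² [4], and neural-network wavefunctions for up to 80 atoms [5]. The last study found a strong size dependence near freezing. The singularity of the homogeneous liquid at the spinodal point was analysed in Ref. [6]. These calculations do not control how the negative-pressure branch depends on the size of the system.

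On the theoretical side, an infinite system has a convex energy and a nonnegative pressure [7]. Loops in finite systems have long been attributed to interfaces [8]. Droplet theory predicts that in 2D their height decreases as $N^{-1/3}$ [9,10]. This theory assumes well-defined phases with a line tension and a compressibility. Biskup, Chayes and Kotecký [10] established its droplet-formation threshold for the 2D Ising model, using detailed information that is unavailable for a continuum quantum liquid. General bounds of surface order, such as those for classical grand-canonical systems in Ref. [11], are too coarse for this purpose. They resolve energies of order $N^{1/2}$, whereas the critical nucleus costs $N^{1/3}$.

In this paper we derive the $N^{-1/3}$ bound from the helium Hamiltonian itself. The main step is an approximate convexity inequality, Eq. (17), whose error depends on the number of atoms transferred and not on the size of the box. To our knowledge neither this inequality nor the bound on the loops was known for a continuum quantum fluid. We report no simulations, and the only numerical inputs are published ones.

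Section II sets up the variational tools. Section III contains the results, first for the equation of state and the spinodal point, then for the role of the condensate. Section IV discusses their scope.

## II. Variational method

We consider $N$ bosons in a periodic square of area $A=L^2$, at density $\rho=N/A$, with Hamiltonian

$$
H=T+U=-D\sum_i\nabla_i^2+\sum_{i<j}V_L(\mathbf r_i-\mathbf r_j),\qquad
V_L(\mathbf r)=\sum_{\mathbf j\in\mathbb Z^2}V(|\mathbf r+\mathbf jL|). \tag{1}
$$

Here $D=\hbar^2/2m$. The ground-state energy is $E(N,A)$, with $E(0,A)=0$, and the pressure is $P_N(\rho)=-\partial E/\partial A$. Unless units are shown, lengths are in units of $r_m=2.963$ Å, and all boxes have side at least 4. The letter $C$ denotes constants independent of particle numbers and box sizes.

Two properties of the potential are needed. First, $V'$ is locally Lipschitz and

$$
|V|+r|V'|+r^2|V''|\le C(1+r)^{-6}. \tag{2}
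$$

Second, $V$ is superstable. With $\varphi(r)=(1+r)^{-4}$, there are $a,b>0$ such that every configuration in the plane satisfies

$$
\sum_{i<j}\,[V(r_{ij})-a\varphi(r_{ij})]\ge-bN. \tag{3}
$$

The HFD-B(HE) potential [12] used in Ref. [2] has depth $V_0=10.948$ K and the form

$$
\frac{V(r)}{V_0}=1.8443\times10^5\,e^{-10.4333r-2.27965r^2}
-F(r)\left(\frac{1.36745}{r^6}+\frac{0.42124}{r^8}+\frac{0.17473}{r^{10}}\right). \tag{4}
$$

Here $F(r)=\exp[-(1.4826/r-1)^2]$ for $r<1.4826$, and $F=1$ otherwise. Condition (2) is immediate.

To check (3), note that $V\ge550V_0$ for $r\le1/2$, and that $V\ge-V_0\min(1,2r^{-6})$ everywhere. Divide the plane into cells of side $1/3$, with occupations $n_\gamma$. The maximal attractions between one cell and all the others add up to at most

$$
9V_0\int d\mathbf y\,\min\{1,\,2(|\mathbf y|-0.71)_+^{-6}\}<130V_0 .
$$

Hence $\sum V\ge V_0(210\sum n_\gamma^2-275N)$. Since $\sum\varphi\le C\sum n_\gamma^2$, Eq. (3) follows.

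**Elementary bounds.** The ground state $\Psi$ of (1) is unique and positive even when no exchange symmetry is imposed. It is therefore symmetric and translation invariant. Also, $E$ is the minimum of $D\int|\nabla\sqrt f|^2+\int Uf$ over all probability densities $f$, symmetric or not. We write $\rho^{(2)}(\mathbf z)=\rho^2g(\mathbf z)$ for the pair density, extended periodically to the plane, and put $\omega(\rho)=1+\rho^2$.

Apply (3) to periodically repeated configurations. After enlarging $b$, this gives

$$
U\ge aW-bN,\qquad U\ge a'n^2/\ell^2-b'n, \tag{5}
$$

where $W=\sum_{i<j}\varphi_L(\mathbf r_{ij})$. The second bound holds for $n$ atoms in a square of side $\ell\ge1$, and follows from the first by counting pairs within cells of unit size.

The constant wavefunction gives $E\le N\rho\|V\|_1/2$. Thus $\langle T+W\rangle\le CN(1+\rho)$, and

$$
\int_{\mathbb R^2}\rho^{(2)}(\mathbf z)|V(z)|(1+z^2)\,d\mathbf z\le C\omega,\qquad \langle n_B^2\rangle\le C\omega, \tag{6}
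$$

where $n_B$ counts the atoms in any square of side at most 1.

Adding an atom in the constant orbital costs at most $\rho\|V\|_1$. Integrating out one atom does not raise the kinetic energy, and it changes $\langle U\rangle$ by at most $C(1+\rho)$. Therefore

$$
|E(N+1,A)-E(N,A)|\le C(1+\rho). \tag{7}
$$

After rescaling to a fixed box, $H$ depends differentiably on $A$, and so does its simple lowest eigenvalue. Use the dilated ground state as a trial function and expand to second order with the help of (2). For $1/2\le A'/A\le2$ the result is

$$
E(N,A')\le E(N,A)-P_N\,(A'-A)+CN(1+\rho)(A'/A-1)^2. \tag{8}
$$

**Thinning.** Our trial states use a probabilistic form of many-body localization [13]. Draw a configuration from $\Psi^2$ and keep each atom independently with probability $p(\mathbf r_i)$. The kept set $S$ has the unnormalized density

$$
f_S=\prod_{i\in S}p(\mathbf r_i)\int\Psi^2\prod_{j\notin S}[1-p(\mathbf r_j)]\,d\mathbf r_j .
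$$

By the Cauchy–Schwarz inequality,

$$
\sum_{S\ni i}\int|\nabla_i\sqrt{f_S}|^2\le\int\big|\nabla_i[\sqrt{p(\mathbf r_i)}\,\Psi]\big|^2 .
$$

The cross term on the right vanishes because the one-body density is uniform. Each pair survives with probability $p(\mathbf r_i)p(\mathbf r_j)$. The mean energy of the kept atoms is therefore at most

$$
\frac EA\int p+D\rho\int|\nabla\sqrt p|^2-\frac12\int_{\mathbb R^2}\rho^{(2)}(\mathbf z)V(z)\Gamma_p(\mathbf z)\,d\mathbf z, \tag{9}
$$

where

$$
\begin{aligned}
\Gamma_p(\mathbf z)&=\int p(\mathbf r)[1-p(\mathbf r+\mathbf z)]\,d\mathbf r
=\int p(1-p)+\frac12\int[p(\mathbf r+\mathbf z)-p(\mathbf r)]^2d\mathbf r\\
&\le\int p(1-p)+\frac12\int|\mathbf z\cdot\nabla p|^2 .
\end{aligned} \tag{10}
$$

In particular, (9) bounds $\mathbb E\,E(|S|,A)$, where $\mathbb E$ denotes the average over outcomes.

A *window* of side $\ell$, with $4\le\ell\le L$, is the function $p=\sin^2\theta$, where $\theta=\frac\pi2\min\{1,\mathrm{dist}(\mathbf r,Q^c)\}$ and $Q$ is an open square of side $\ell$. It satisfies $(\ell-2)^2\le\int p\le\ell^2$ and $\Gamma_p=\Gamma_{1-p}\le C\ell(1+z^2)$. By (6), the last two terms of (9) are then at most $C\omega\ell$, both for $p$ and for $1-p$.

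**Overcrowding.** Let $\nu=|S|$ be the number of atoms selected by a window. On any bounded range of densities there are constants $C_1$ and $C$ such that

$$
\mathbb E\,(\nu-C_1\ell^2)_+\le C\ell. \tag{11}
$$

To prove this, put $\chi_S=\prod_{i\in S}\sin\theta(\mathbf r_i)\prod_{j\notin S}\cos\theta(\mathbf r_j)$. The IMS localization formula [13] reads

$$
\sum_S\langle\chi_S\Psi|H-E|\chi_S\Psi\rangle=D\rho\int|\nabla\theta|^2\le C\ell. \tag{12}
$$

Each term is nonnegative. Apply (7) to the atoms outside $S$, and (5) to those in $S$. This shows that each term is also at least

$$
\|\chi_S\Psi\|^2\,(a'\nu^2/\ell^2-C\nu)-\Big\langle\chi_S\Psi\Big|\sum_{i\in S,\,j\notin S}|V_L(\mathbf r_{ij})|\Big|\chi_S\Psi\Big\rangle .
$$

By nonnegativity we may replace the bracket by its positive part. The last terms add up to at most $\int\rho^{(2)}|V|\Gamma_p\le C\ell$. Hence $\mathbb E(a'\nu^2/\ell^2-C\nu)_+\le C\ell$, which implies (11).

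**Comparison with the bulk.** The last tool is a quantitative form of the usual thermodynamic limit [7]. There is a convex function $\varepsilon(\rho)$ such that, for all $N$ and $A$,

$$
|E(N,A)-A\varepsilon(\rho)|\le C\omega(\rho)L. \tag{13}
$$

We include a proof, since the bound is needed at fixed $N$ and inside coexistence regions.

Let $\varepsilon_\ell$ be the lower convex envelope of the points $(n/\ell^2,E(n,\ell^2)/\ell^2)$. It is piecewise linear, vanishes at zero and obeys $-b\rho\le\varepsilon_\ell\le C\omega$. Its slope $\mu$ at $\rho$ is therefore bounded by $C(1+\rho)$. Let $n_-\le\rho\ell^2\le n_+$ be the ends of the corresponding linear piece. Since $E(n_+,\ell^2)\le\mu n_+$, Eq. (5) gives $n_+\le C(1+\rho)\ell^2$. Consequently $\omega(n_+/\ell^2)\le\Lambda\omega(\rho)$ for a fixed constant $\Lambda$.

First we cut. Thin the ground state of the box $L$ with a window of side $\ell$, and use the $f_S$ as trial densities in the box $\ell$. Only the image terms in the potential change. By the second bound in (6), the images in either box contribute at most

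$$
C\omega\int_Qd\mathbf r\int_{\mathbb R^2\setminus Q}d\mathbf r'\,(1+|\mathbf r-\mathbf r'|)^{-6}\le C\omega\ell .
$$

Equation (9), Jensen's inequality and the bound on the slope give $\varepsilon_\ell(N/A)\le E(N,A)/A+C\omega/\ell$. Applying this at both ends of a linear piece of $\varepsilon_L$, we obtain

$$
\varepsilon_\ell(\rho)\le\varepsilon_L(\rho)+C\omega(\rho)/\ell\qquad(\ell\le L). \tag{14}
$$

Next we glue, following Ref. [14]. In a box of side $t\ell$, with integer $t\ge2$, take a partition of unity $\sum_j\xi_j^2=1$. The $\xi_j$ are the $t^2$ translates of one square of side $\ell$, smoothed over a unit width by sine and cosine ramps. For each $j$, multiply the $\ell$-periodic ground state of $n_j$ atoms by $\prod_i\xi_j(\mathbf r_i)$.

The resulting function is normalized. Its energy is $E(n_j,\ell^2)$ plus the last two terms of (9) with $p=\xi_j^2$, because $\sum_j\xi_j\nabla\xi_j=0$. In the product of these functions, the interaction between different factors is at most $\frac12\sum_j(n_j/\ell^2)^2\int|V|\Gamma_{\xi_j^2}$. Thus

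$$
E\Big(\sum_jn_j,\,t^2\ell^2\Big)\le\sum_j\big[E(n_j,\ell^2)+C\ell\,\omega(n_j/\ell^2)\big]. \tag{15}
$$

Taking all $n_j=n_-$, or all $n_j=n_+$, yields $\varepsilon_{t\ell}\le\varepsilon_\ell+C\omega/\ell$. Together with (14), this shows that $\varepsilon_\ell$ has a convex limit $\varepsilon$ and that $|\varepsilon_\ell-\varepsilon|\le C\omega/\ell$.

It remains to bound the distance from the envelope,

$$
\delta(\ell)=\sup_n\frac{E(n,\ell^2)-\ell^2\varepsilon_\ell(n/\ell^2)}{\omega(n/\ell^2)}\le C\ell^2 .
$$

Any integer between $t^2n_-$ and $t^2n_+$ is a sum of $t^2$ integers in $[n_-,n_+]$, all but at most one of them endpoints. This is the simplest case of the Shapley–Folkman argument [15]. Equations (14) and (15) then give $\delta(t\ell)\le\Lambda\delta(\ell)+Ct^2\ell$. Fixing $t\ge2\Lambda$ and iterating from $4\le\ell\le4t$, we find $\delta(L)\le CL$. This proves (13).

## III. Results

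From now on the constants may depend on a fixed density range $0<\rho_1\le\rho\le\rho_2$ and on a fixed density increment $\eta$, with $0<\eta<\rho_1$. The first subsection treats the energy and the pressure. The second treats the chemical potential in the presence of a condensate.

### A. Equation of state and spinodal point

We first record what follows from (13) alone. As a function of the area per atom $u=1/\rho$, the bulk energy per atom $e(u)=u\varepsilon(1/u)$ is convex. It stays bounded as $u\to\infty$, so it is nonincreasing. Equations (8) and (13) give

$$
e(u+y)\le e(u)-P_Ny+Cy^2+CN^{-1/2}.
$$

Compare this with any supporting line $e(u)-Py$, and take $y=\pm N^{-1/4}$. For large $N$ we find

$$
|P_N(\rho)-P(\rho)|\le CN^{-1/4}. \tag{16}
$$

In particular the supporting line is unique, so $\varepsilon$ is differentiable. The bulk pressure $P=\rho\varepsilon'-\varepsilon$ is nonnegative and nondecreasing.

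The exponent in (16) falls short of the prediction of droplet theory. To reach it we need the following stronger property.

**Result 1 (convexity up to one nucleus).** *Let $0\le N_1<N<N_2\le\rho_2A$, with $N_2-N_1\ge\eta A$. Then*

$$
E(N,A)\le\frac{(N_2-N)E(N_1,A)+(N-N_1)E(N_2,A)}{N_2-N_1}+C\sqrt{\min(N-N_1,\,N_2-N)}. \tag{17}
$$

The error is of the order of the perimeter of a nucleus of the minority component. The difficulty is that inserting such a nucleus changes the particle number by a random amount. Its fluctuation may be as large as its mean, since nothing is assumed about the phase. We overcome this with a maximum principle.

*Proof.* We omit the argument $A$. Let $N_r$ be the endpoint farther from $N$, and let $\tau=\pm1$ be the sign of $N-N_r$. Then $|N-N_r|\ge\eta A/2$. Let $\lambda(n)$ be the affine function that agrees with $E(n)$ at $N_r$ and at $N$, and define

$$
h(k)=E(N+\tau k)-\lambda(N+\tau k)
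$$

for all integers $k$ with $N+\tau k\ge0$. It suffices to show that

$$
h(k)\ge-C\sqrt k\qquad(k\ge1). \tag{18}
$$

Indeed, when $N+\tau k$ is the nearer endpoint, $E(N)$ minus the chord in (17) equals $-h(k)$ times a factor between $1/2$ and 1.

By (7), the slope of $\lambda$ is bounded. By (5), there is then a fixed $\rho_3\ge\rho_2$ such that $E(n)\ge\lambda(n)$ for $n\ge\rho_3A$. Using (7) below that density, we obtain

$$
h(k)\ge-C|k| \tag{19}
$$

for both signs of $k$.

Put $K=\sup_{k\ge1}[-h(k)/\sqrt k]$. We may assume $K>0$. The supremum is then attained at some $k$ with $n=N+\tau k<\rho_3A$.

Two ranges of $k$ are simple. If $k$ is below a fixed number $k_0$, Eq. (19) bounds $K$. If $k\ge\eta A/8$, we use the fact that the convex function $A\varepsilon(n/A)$ lies above the extension of its secant through $N_r$ and $N$. Replacing this function by $E$ introduces the errors (13), magnified by the bounded factor $2+2k/|N-N_r|$. Hence $h(k)\ge-CL\ge-C\sqrt k$.

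Now let $k_0\le k<\eta A/8$. Take $C_1$ from (11) for densities up to $\rho_3$, enlarged if necessary so that $C_1\ge\eta/8$. Choose a window $p$ of side $\ell=\sqrt{k/C_1}$. For large $k_0$ we have $4\le\ell\le L$. Put

$$
q=A^{-1}\int p\ \ge\ \ell^2/(4A).
$$

From the ground state of $n$ atoms, delete each atom with probability $p$. From an independent ground state of $N_r$ atoms, keep each atom with probability $p$. Superimpose the two configurations. If $\nu$ atoms were deleted and $\nu_r$ inserted, the new particle number is $n'=n-\nu+\nu_r$, and

$$
\mathbb E\,n'=(1-q)n+qN_r .
$$

For each outcome the trial density is a product, so the kinetic energies add. The mean interaction between the two parts is at most $(nN_r/A^2)\int|V|\Gamma_p\le C\ell$. Applying (9) to each part gives

$$
\mathbb E\,E(n')\le(1-q)E(n)+qE(N_r)+C\ell .
$$

Subtract $\lambda$, and write $k'=\tau(n'-N)$ and $d=|n-N_r|\ge\eta A/2$. We obtain

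$$
\mathbb E\,h(k')\le-(1-q)K\sqrt k+C\ell,\qquad \mathbb E\,k'=k-qd. \tag{20}
$$

Let $k'_\pm$ be the positive and negative parts of $k'$. Since $k'\ge k-\max(\nu,\nu_r)$ and $k=C_1\ell^2$, Eq. (11) gives $\mathbb E\,k'_-\le C\ell$. Hence $\mathbb E\,k'_+\le k-qd+C\ell$. The definition of $K$ and Eq. (19) imply

$$
h(k')\ge-K\sqrt{k'_+}-Ck'_-\ge-K\,\frac{k+k'_+}{2\sqrt k}-Ck'_- .
$$

Averaging this inequality and comparing it with (20), we find

$$
K\,[\,q(d-2k)-C\ell\,]\le C\ell\sqrt k .
$$

Here $q(d-2k)\ge\eta\ell^2/16$. If $k_0$ is large enough, the bracket is at least $\eta\ell^2/32$. Thus $K\le C\sqrt k/\ell=C\sqrt{C_1}$, which proves (18). ∎

We now turn to the pressure. In a solid, $P_N(\rho)$ can oscillate with $N$ as the lattice fits the box more or less well. Since we assume nothing about the phase, we average over neighbouring sizes:

$$
\bar P_N(\rho)=\frac1J\sum_{n=N+1}^{N+J}P_n(\rho),\qquad N^{5/6}\le J\le N. \tag{21}
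$$

For the smallest allowed $J$, the relative spread of sizes tends to zero.

**Result 2 (height of the loops).** *For all large $N$ and all $\rho_1\le\rho\le\rho_2$,*

$$
P(\rho-\eta)-CN^{-1/3}\le\bar P_N(\rho)\le P(\rho+\eta)+CN^{-1/3}. \tag{22}
$$

*In particular, $\bar P_N(\rho)\ge-CN^{-1/3}$.*

*Proof.* For $\tau=\pm1$, let $s$ be the slope of the chord of $\varepsilon$ between $\rho-\tau\eta$ and $\rho$. Define

$$
P_*=\rho s-\varepsilon(\rho)=(\rho-\tau\eta)s-\varepsilon(\rho-\tau\eta).
$$

Convexity gives $\tau s\ge\tau\varepsilon'(\rho-\tau\eta)$, and therefore

$$
\tau P_*\ge\tau P(\rho-\tau\eta). \tag{23}
$$

Put $M=\lfloor N^{2/3}\rfloor$ and $\Delta_n=E(n,n/\rho)-n\varepsilon(\rho)/\rho$. By (13), $|\Delta_n|\le C\sqrt n$. We pass from $n$ to $n-\tau M$ atoms at the same density in two steps.

First we change the area to $A'=(n-\tau M)/\rho$. By (8),

$$
E(n,A')\le E(n,n/\rho)+\tau MP_n/\rho+CM^2/N .
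$$

Then we change the particle number in the box $A'$. We apply Result 1 with endpoints $n$ and $\lfloor(\rho-\tau\eta)A'\rfloor$, on a slightly enlarged density range. By (13), the chord between these endpoints has slope $s+O(N^{-1/3})$. Therefore

$$
E(n-\tau M,A')\le E(n,A')-\tau Ms+CMN^{-1/3}+C\sqrt M .
$$

All three error terms are of order $N^{1/3}$. Adding the two inequalities gives

$$
\Delta_{n-\tau M}-\Delta_n\le\frac{\tau M}{\rho}\,(P_n-P_*)+CN^{1/3}. \tag{24}
$$

Sum over the $J$ values of $n$ in (21). On the left all but $2M$ terms cancel, so the sum is at least $-CM\sqrt N$. It follows that

$$
\tau(\bar P_N-P_*)\ge-C\big(\sqrt N/J+N^{-1/3}\big).
$$

With (23) and $J\ge N^{5/6}$, the two choices of $\tau$ give the two sides of (22). ∎

Result 2 constrains the spinodal point directly. Define the sound velocity as in Ref. [2], by $mc^2=d\bar P_N/d\rho$. Let $\rho_{\rm eq}$ be a zero of $\bar P_N$, and let $\rho_{\rm sp}<\rho_{\rm eq}$ be the end of the branch on which $c^2>0$, both in the chosen density range. Then

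$$
m\,\langle c^2\rangle\,(\rho_{\rm eq}-\rho_{\rm sp})=-\bar P_N(\rho_{\rm sp})\le CN^{-1/3}, \tag{25}
$$

where $\langle c^2\rangle$ is the mean of $c^2$ over the branch. If this mean stays bounded away from zero, the spinodal density approaches the equilibrium density at least as fast as $N^{-1/3}$. In any case, the branch cannot keep both a finite width and a finite sound velocity.

The same result applies at freezing. Suppose that the bulk pressure equals $P_c$ on an interval $[\rho_f,\rho_m]$, and take $\eta<(\rho_m-\rho_f)/2$. Then $\bar P_N\le P_c+CN^{-1/3}$ at all densities up to $\rho_m-\eta$, which bounds the overcompression of the liquid. Likewise $\bar P_N\ge P_c-CN^{-1/3}$ at all densities from $\rho_f+\eta$ upwards.

We have not evaluated the constants in these general bounds. Equation (9), however, gives an explicit bound once some correlations of the liquid are known. We restore physical units, with $D=6.06$ K Å².

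**Result 3 (explicit size limit).** *Let $N\ge2\times10^4$ be the equilibrium number of atoms in the box, in the sense that it minimizes $E(n,A)/n$ over $1\le n\le N$. Suppose that its ground state satisfies*

$$
\rho\le0.0435\ \text{Å}^{-2},\qquad \langle U\rangle/N\ge-5\ \text{K},\qquad g\le1.3,\qquad S(\mathbf k)\le2\quad(\mathbf k\ne0). \tag{26}
$$

*Then there is an $n$ with $0.807\le n/N\le0.833$ such that*

$$
\frac{E(n,A)}n-\frac{E(N,A)}N\le\frac{4.8\ \text{K}}{\sqrt N}. \tag{27}
$$

Tables I and III of Ref. [2], interpolated to equilibrium, give $\langle U\rangle/N\simeq-4.9$ K and $\max g\simeq1.27$. The condition on the structure factor $S(\mathbf k)$ excludes Bragg peaks and phase separation.

*Proof.* Let $V_-$ be the attractive part of (4). It vanishes below $0.88r_m$. We bound it by $V_0$ up to $1.1r_m$, and by the undamped dispersion terms beyond that. Integration gives

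$$
I=\int V_-(z)z^2\,d\mathbf z\le2\pi V_0r_m^4\,(0.2162+0.5651+0.0720+0.0165)<4620\ \text{K Å}^4 .
$$

We open a circular cavity by thinning with $p=\sin^2\theta$, where $\theta$ rises linearly from 0 at radius $R-w/2$ to $\pi/2$ at radius $R+w/2$. For this profile,

$$
\int|\nabla\sqrt p|^2\le\int|\nabla p|^2=2\pi R\,\frac{\pi^2}{8w},\qquad
\int p(1-p)=2\pi R\,\frac w8,\qquad \int(1-p)\ge\pi R^2 .
$$

Insert the identity in (10) into (9). The term $\int p(1-p)$ is multiplied by $-\rho\langle U\rangle/N$. In the other term we use $-gV\le1.3V_-$ and then the gradient bound. The last two terms of (9) are thus at most $2\pi R(\alpha/w+\beta w)$, with

$$
\alpha=\frac{\pi^2}8\Big(D\rho+\frac{1.3\rho^2}8\times4620\ \text{K Å}^4\Big)<2.08\ \text{K},\qquad \beta=\frac\rho8\times5\ \text{K}.
$$

Choose $w=\sqrt{\alpha/\beta}$, which is less than 9 Å. The number $\nu$ of deleted atoms has mean at least $\pi R^2\rho$, so

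$$
\mathbb E\Big[E(N-\nu,A)-\frac{N-\nu}NE(N,A)\Big]\le\sqrt{\frac{16\pi\alpha\beta}{\rho}\,\mathbb E\nu}\ \le\ 8.1\ \text{K}\,\sqrt{\mathbb E\nu}. \tag{28}
$$

Choose $R$ so that $\mathbb E\nu=0.18N$. The cavity fits in the box, because $R\le0.24L$ and $L>670$ Å. The bound on $S(\mathbf k)$ gives

$$
\mathrm{Var}\,\nu\le\rho\int p(1-p)+2\rho\int(1-p)^2\le0.36N .
$$

By Chebyshev's inequality, $|\nu-0.18N|\le0.013N$ with probability at least $0.893$.

The bracket in (28) is nonnegative for every outcome, by the choice of $N$. For some $\nu$ in the above range it is therefore at most $8.1\ \text{K}\times\sqrt{0.18N}/0.893$. Dividing by $N-\nu\ge0.807N$ gives (27). ∎

The fit of Ref. [2] gives $(2.065x^2-2.430x^3)$ K for the left side of (27), where $x=1-n/N$. This exceeds $0.046$ K throughout $0.167\le x\le0.193$, a range that lies entirely above the fitted spinodal density. The bound (27) is $0.034$ K at $N=2\times10^4$, and it decreases thereafter. The fit and the correlations (26) therefore cannot both describe the ground state at these sizes.

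The estimate (28) is in the spirit of Fowler's formula for the surface tension [16]. The line tension of $0.121$ K/Å obtained from simulated clusters [17] would correspond to a coefficient of about $2.1$ K in place of $8.1$ K. The actual breakdown should thus occur at considerably smaller $N$.

### B. Condensate fraction and chemical potential

The density can also be changed by adding one atom to a fixed box. This defines the chemical potential $\mu_N=E(N+1,A)-E(N,A)$ and the associated pressure

$$
\Pi_N=\rho\mu_N-E(N,A)/A .
$$

In the presence of a condensate, this quantity needs no averaging over sizes.

**Result 4 (a single box).** *Let $N$ be large and $\rho_1\le N/A\le\rho_2$. Suppose that the ground states of $n$ atoms in this box have condensate fraction at least $n_0\ge1/N$ whenever $|n-N|\le\lceil N^{2/3}\rceil$. Then*

$$
P(\rho-\eta)-C(n_0N)^{-1/3}\le\Pi_N\le P(\rho+\eta)+C(n_0N)^{-1/3}. \tag{29}
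$$

*Proof.* We combine Result 1 with the charge-gap inequality of Tasaki and Watanabe [18], whose short derivation we recall. Let $a_0$ annihilate an atom of zero momentum. Then

$$
[a_0,[H,a_0^\dagger]]=\frac1A\sum_{\mathbf k}\big[\hat V(0)+\hat V(\mathbf k)\big]a^\dagger_{\mathbf k}a_{\mathbf k}.
$$

In the ground state of $n$ atoms, the expectation of the right side is at most $2n\|V\|_1/A$. By the variational principle for $n\pm1$ atoms, the expectation of the left side is at least $(N_0+1)\mu_n-N_0\mu_{n-1}$, where $N_0=\langle a_0^\dagger a_0\rangle\ge n_0n$. With (7) this gives $\mu_n-\mu_{n-1}\le C/(n_0N)$.

Take $M=\lceil(n_0N)^{2/3}\rceil$. Summing the last inequality twice, we find for both signs $\tau$ that

$$
E(N+\tau M,A)-E(N,A)\le\tau M\mu_N+\frac{CM^2}{n_0N}. \tag{30}
$$

Now apply (18) with $N_r=\lfloor(\rho-\tau\eta)A\rfloor$. By (13), the slope of $\lambda$ is $s+O(N^{-1/2})$, with $s$ as in the proof of Result 2. The left side of (30) is therefore at least $\tau Ms-C\sqrt M$. Hence

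$$
\tau(\mu_N-s)\ge-C\Big(\frac1{\sqrt M}+\frac M{n_0N}\Big)\ge-C(n_0N)^{-1/3}.
$$

Since $E/A=\varepsilon(\rho)+O(N^{-1/2})$, we obtain $\tau(\Pi_N-P_*)\ge-C(n_0N)^{-1/3}$. Equation (23) completes the proof. ∎

Reference [2] finds a condensate fraction of $0.233$ at equilibrium, increasing towards lower densities. If a finite condensate fraction persists in larger boxes, then (29) and $P\ge0$ give $\Pi_N\ge-CN^{-1/3}$ for each $N$ separately.

## IV. Conclusions

We have shown that the ground-state energy of 2D ⁴He is convex in the particle number up to the cost of one nucleus. The size-averaged tension of the liquid, and its overcompression at freezing, are consequently at most of order $N^{-1/3}$. These statements are unconditional and hold for every potential satisfying (2) and (3). The explicit size limit and the single-box bound use the additional hypotheses stated in Results 3 and 4.

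The results do not conflict with the 64-atom energies of Ref. [2], and they do not give a more precise value of the equilibrium energy. They show that the negative-pressure branch obtained from those energies is not a size-independent property of the ground state. In a large system it can describe only a metastable liquid, whose lifetime is not addressed here.

The exponent $1/3$ agrees with droplet theory and is therefore expected to be optimal, but we have not proved a matching lower bound. That would require showing that a cavity in helium costs an energy proportional to its perimeter.
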